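# The homological connectedness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grothendieck's connectedness theorem refines Krull's bound on the height of an ideal with $n$ generators. We prove the corresponding refinements of the New Intersection Theorem and of Serre's dimension inequality, in all characteristics. In particular, the Fulton–Hansen theorem holds in ramified regular local rings of mixed characteristic. It follows that a finite normal cover of any excellent regular scheme satisfies purity of the branch locus to all orders. The main ingredient is the existence of big Cohen–Macaulay *algebras*, due to Y. André in mixed characteristic.

## Introduction.

**0.1.** A *complete domain* will mean a complete Noetherian local domain. Let $T$ be one, and let $J$ be a proper ideal generated by $n$ elements.

- By Krull, the components of $V(J)$ have codimension at most $n$.
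- By Grothendieck [G, XIII.2.1], $V(J)$ cannot be disconnected by removing a closed subset of $\operatorname{Spec}T$ of codimension at least $n+2$.

Krull's statement survives when the number of equations is replaced by a homological invariant. Take $J=IT$, where $I$ is an ideal of a Noetherian ring $R$ mapping to $T$. The bound still holds if $R/I$ has projective dimension $n$, by the intersection theorem of Peskine–Szpiro, Hochster and Roberts [PS], [H1], [R]. It also holds if $R$ is regular and $I$ is a prime of height $n$, by Serre [S]. This raises the following question.

**0.1.1. Question.** *Does Grothendieck's statement hold in these two situations?*

**0.2.** Several cases are known.

In characteristic $p$, projective dimension bounds cohomological dimension [PS], and cohomological dimension controls connectedness [HH3], [V]. This settles the first situation. The argument is unavailable in characteristic zero, where the $2\times2$ minors of a generic $2\times 3$ matrix violate the bound on cohomological dimension.

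If $R$ is regular and contains a field, the second situation is the local form of the Fulton–Hansen theorem [FH]. It is proved by applying Grothendieck's theorem to the diagonal; see [FOV, Ch. 3]. For a ramified regular ring of mixed characteristic, the diagonal over a coefficient ring requires one equation too many. I know of no earlier proof in that case.

**0.3.** We answer the question in general. The first result concerns arbitrary complexes. For a complex $F$ of finite free $T$-modules and a prime $\mathfrak p$, put
$$b_i(F,\mathfrak p)=\dim_{\kappa(\mathfrak p)}H_i(F\otimes_T\kappa(\mathfrak p)).$$

**0.3.1. Theorem.** *Let $(T,\mathfrak m)$ be a complete domain and $F:0\to F_n\to\cdots\to F_0\to0$ a complex of finite free $T$-modules. Suppose that its homology is supported on $V(\mathfrak a)\cup V(\mathfrak b)$, where $\mathfrak a,\mathfrak b\subset\mathfrak m$ and $\operatorname{ht}(\mathfrak a+\mathfrak b)\ge n+2$. Then*
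$$b_i(F,\mathfrak m)\ \ge\ b_i(F,\mathfrak p)+b_i(F,\mathfrak q)$$
*for all $i$, all primes $\mathfrak p\notin V(\mathfrak b)$ and all primes $\mathfrak q\notin V(\mathfrak a)$.*

**0.3.2. Corollary.** *Let $R\to T$ be a homomorphism from a Noetherian ring to a complete domain, and let $I\subset R$ be an ideal with $\operatorname{pd}_R R/I\le n$. Then $V(IT)\setminus Z$ is connected for every closed $Z\subset\operatorname{Spec}T$ of codimension at least $n+2$.*

**0.3.3. Theorem.** *Let $R$ be a complete regular local ring with separably closed residue field, $P$ a prime of height $h$, and $R\to T$ a local homomorphism to a complete domain. Then $V(PT)\setminus Z$ is connected for every closed $Z\subset\operatorname{Spec}T$ of codimension at least $h+2$.*

Here "connected" means not the disjoint union of two nonempty closed subsets. Nonemptiness is the content of the classical theorems of 0.1.

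**0.4.** The method is easiest to see when $T$ is Cohen–Macaulay. The complex $F$ then has depth at least two along $\mathfrak a+\mathfrak b$. The Mayer–Vietoris argument of Hartshorne [Ha] splits it into two summands, supported on $V(\mathfrak a)$ and $V(\mathfrak b)$, and the inequality follows by semicontinuity.

In general we perform this splitting over a big Cohen–Macaulay algebra. Using such algebras to restore missing depth is Hochster's method [H1], [HH2]. For 0.3.3 we use two of them, one over $T$ and one over $R/P$, and obtain an idempotent in their tensor product.

Two points then need attention. The closed fibre of this tensor product must be connected, and no part of $V(PT)$ may be lost in passing to these large rings. The first is arranged by localization, and the second follows from Hochster's notion of solidity [H2]. Finitely generated Cohen–Macaulay modules could not serve as a substitute, since they need not exist [O].

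**0.5.** The main application concerns finite extensions of regular rings, the subject of the direct summand theorem.

Let $X\to Y$ be a finite surjection of integral schemes, with $X$ normal and $Y$ excellent and regular. Write $e(x)$ for the number of sheets that come together at $x\in X$; the definition is recalled in 4.2.

**0.5.1. Theorem.** *Every point $x$ with $e(x)>j$ is a specialization of a point $x'$ of codimension at most $j$ with $e(x')>j$.*

For $j=1$ and a generically separable cover, this is the Zariski–Nagata purity theorem. For varieties over an algebraically closed field, the higher cases go back to Gaffney and Lazarsfeld [GL], [FL], whose inductive argument we adapt. We deduce 0.5.1 from a stronger statement, Theorem 4.1.1: along *every* subvariety of a Galois cover, inertia is generated in codimension one.

**0.6.** These results are applications of André's theorem and do not match its depth. The arguments added here are short. Their contribution is to extend the connectedness theorems to the homological setting and to remove the restrictions on characteristic and ramification.

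## 1. Preliminaries.

**1.1.** We use the following theorem, due to Hochster and Huneke in equal characteristic [HH1], [HH2] and to André in mixed characteristic [A, Th. 0.7.1].

*Every complete domain $(T,\mathfrak m)$ has an algebra $B$ such that $\mathfrak mB\ne B$ and every system of parameters of $T$ is a regular sequence on $B$.*

**1.1.1. Lemma.** *One can choose $B$ with the following properties.*

1. *$B$ is local, with maximal ideal $\sqrt{\mathfrak mB}$.*
2. *Every ideal $\mathfrak c\subset\mathfrak m$ contains a $B$-regular sequence of length $\operatorname{ht}\mathfrak c$. Hence $H^j_{\mathfrak c}(B)=0$ for $j<\operatorname{ht}\mathfrak c$.*
3. *For every homomorphism $T\to D$ to a domain, there is a nonzero $D$-linear map $B\otimes_TD\to D$. In particular, $\operatorname{Spec}B\to\operatorname{Spec}T$ is surjective.*

*Proof.* Localize $B$ at a prime minimal over $\mathfrak mB$. Systems of parameters remain regular, and (1) holds.

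Since $T$ is a catenary local domain, $\mathfrak c$ contains a part of a system of parameters of length $\operatorname{ht}\mathfrak c$. This gives (2).

Let $x_1,\dots,x_d$ be a system of parameters. As it is $B$-regular, the nonzero module $B/(x_1,\dots,x_d)B$ embeds in $H^d_{\mathfrak m}(B)$. The first assertion of (3) now follows from 5.1.1 and 5.1.2. Taking $D=\kappa(\mathfrak p)$ gives $B\otimes_T\kappa(\mathfrak p)\neq0$ for every prime $\mathfrak p$. ∎

**1.1.2. Lemma.** *Let $R$ be a complete regular local ring and $P$ a prime of height $h$. Let $B'$ be an algebra as in 1.1.1 for $R/P$. Then $B'$ has flat dimension at most $h$ over $R$.*

*Proof.* The flat dimension $f$ is finite because $R$ is regular. By prime filtrations, $\operatorname{Tor}^R_f(R/\mathfrak q,B')\ne0$ for some prime $\mathfrak q$. Since $\operatorname{Tor}^R_{f+1}(-,B')=0$, every element outside $\mathfrak q$ acts injectively on this module. Therefore
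$$\operatorname{Tor}^{R_{\mathfrak q}}_f(\kappa(\mathfrak q),B'_{\mathfrak q})\neq0,$$
and in particular $\mathfrak q\supset P$.

This Tor is the $f$-th Koszul homology of $B'_{\mathfrak q}$ on $\operatorname{ht}\mathfrak q$ generators of $\mathfrak qR_{\mathfrak q}$. By 1.1.1(2), $\mathfrak q$ contains a $B'$-regular sequence of length $\operatorname{ht}\mathfrak q-h$. The Koszul homology therefore vanishes above degree $h$ [BH, 1.6.16], and $f\le h$. ∎

**1.2.** The next lemma is the form of Hartshorne's argument that we need. We use cohomological indexing, and compute local cohomology by Čech complexes.

**1.2.1. Lemma.** *Let $T$ be a complete domain and $\mathfrak a,\mathfrak b\subset\mathfrak m$ ideals. Let $B$ be a $T$-algebra such that $H^j_{\mathfrak a+\mathfrak b}(B)=0$ for $j<n+2$. Let $G$ be a complex of flat $T$-modules in degrees $[-n,0]$, with cohomology supported on $V(\mathfrak a)\cup V(\mathfrak b)$. Put $K=G\otimes_TB$. Then the natural map*
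$$\tau^{\le0}R\Gamma_{\mathfrak a}K\ \oplus\ \tau^{\le0}R\Gamma_{\mathfrak b}K\ \longrightarrow\ K$$
*is an isomorphism in $D(B)$.*

*Proof.* We have $R\Gamma_{\mathfrak a+\mathfrak b}K=G\otimes_TR\Gamma_{\mathfrak a+\mathfrak b}B$. The second factor has no cohomology below degree $n+2$, and $G$ is flat and concentrated in degrees $[-n,0]$. Hence $H^j_{\mathfrak a+\mathfrak b}(K)=0$ for $j\le1$.

The hypothesis on supports gives $R\Gamma_{\mathfrak{ab}}K=K$. The Mayer–Vietoris triangle thus reads
$$R\Gamma_{\mathfrak a+\mathfrak b}K\to R\Gamma_{\mathfrak a}K\oplus R\Gamma_{\mathfrak b}K\to K\to .$$
Its second arrow is bijective on cohomology in degrees $\le0$. Since $K$ has no cohomology in positive degrees, the lemma follows. ∎

**1.2.2.** We record how disconnections produce such ideals. Let $X$ and $Z$ be closed in $\operatorname{Spec}T$, and suppose that $X\setminus Z$ is the disjoint union of nonempty open subsets $U_1$ and $U_2$. Then
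$$V(\mathfrak a)=X\setminus U_2,\qquad V(\mathfrak b)=X\setminus U_1$$
are nonempty closed sets with union $X$. Neither is equal to $X$, and their intersection is contained in $Z$.

## 2. Complexes of finite length.

**2.1. Proof of Theorem 0.3.1.** Choose $B$ as in 1.1.1. By 1.2.1, there is a decomposition
$$F\otimes_TB\simeq K_1\oplus K_2$$
in $D(B)$, where the cohomology of $K_1$ is $\mathfrak a$-power torsion and that of $K_2$ is $\mathfrak b$-power torsion.

Direct summands of perfect complexes are perfect. As $B$ is local, we may take $K_1$ and $K_2$ to be bounded complexes of finite free modules whose differentials vanish modulo the maximal ideal. Let $r_{1,i}$ and $r_{2,i}$ be their ranks in homological degree $i$. Tensoring with the residue field of $B$ gives
$$b_i(F,\mathfrak m)=r_{1,i}+r_{2,i}.$$

Let $\mathfrak p\notin V(\mathfrak b)$. By 1.1.1(3), some prime $\mathfrak P$ of $B$ lies over $\mathfrak p$. The complex $K_2\otimes\kappa(\mathfrak P)$ is acyclic, so
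$$b_i(F,\mathfrak p)=\dim H_i(K_1\otimes\kappa(\mathfrak P))\le r_{1,i}.$$
In the same way, $b_i(F,\mathfrak q)\le r_{2,i}$. Adding the two inequalities proves the theorem. ∎

**2.2. Proof of Corollary 0.3.2.** We may assume that $IT\neq T$, and localize $R$ at the preimage of $\mathfrak m$. Let $F$ be the base change to $T$ of the minimal free resolution of $R/I$. Its homology is supported on $V(IT)$, and $b_0(F,\mathfrak p)=1$ at every point of $V(IT)$.

Suppose that $V(IT)\setminus Z$ is disconnected. Take $\mathfrak a,\mathfrak b$ as in 1.2.2, and points $\mathfrak p\in U_1$, $\mathfrak q\in U_2$. Theorem 0.3.1 gives $1\ge 2$, a contradiction. ∎

**2.2.1. Remark.** The bound $n+2$ is optimal. In $k[[x_1,\dots,x_{n+1}]]$, the ideal $(x_1,\dots,x_{n-1},x_nx_{n+1})$ defines two lines meeting in codimension $n+1$.

**2.2.2. Remark.** If $T$ is normal, the corollary also yields a Lefschetz theorem: a connected finite étale cover of $\operatorname{Spec}T\setminus Z$ remains connected over $V(IT)\setminus Z$. It suffices to apply 0.3.2 to the normalization of $T$ in the cover.

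**2.3.** The rest of the paper does not depend on the following complement. It shows that in positive residue characteristic the splitting often occurs over a finite extension.

**2.3.1. Proposition.** *In the situation of 0.3.1, assume that $T$ has residue characteristic $p>0$ and that $p\in\sqrt{\mathfrak a+\mathfrak b}$. Then, over some finite extension domain of $T$, the complex $F$ becomes homotopy equivalent to a direct sum of two complexes supported on $V(\mathfrak a)$ and $V(\mathfrak b)$ respectively.*

*Proof.* Let $T^+$ be the absolute integral closure of $T$, which is a local ring. In characteristic $p$, every system of parameters is regular on $T^+$ [HH1]. In mixed characteristic, the same holds for systems of parameters beginning with $p$ [Bh, Cor. 5.17].

Thus 1.2.1 applies with $B=T^+$, and $F\otimes T^+$ is homotopy equivalent to a sum $K_1\oplus K_2$ of bounded finite free complexes. A power of each generator of $\mathfrak a$ is null-homotopic on $K_1$, and likewise for $\mathfrak b$ and $K_2$. These complexes, maps and homotopies involve finitely many elements of $T^+$, so they descend to a finite extension of $T$. ∎

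## 3. Intersections in a regular local ring.

**3.1. Proof of Theorem 0.3.3.** Let $k$ be the residue field of $R$, and $\mathfrak m$ the maximal ideal of $T$. By 1.2.2, it is enough to prove the following assertion.

*If $V(PT)=V(\mathfrak a)\cup V(\mathfrak b)$, with $\mathfrak a,\mathfrak b\subset\mathfrak m$ and $\operatorname{ht}(\mathfrak a+\mathfrak b)\ge h+2$, then $V(PT)$ is contained in $V(\mathfrak a)$ or in $V(\mathfrak b)$.*

Choose algebras $B'$ over $R/P$ and $B$ over $T$ as in 1.1.1, and put
$$C=B'\otimes_RB.$$

We first decompose $C$. By 1.1.2, the $R$-module $B'$ has a flat resolution $G'$ of length $h$. The cohomology of $G=G'\otimes_RT$ is killed by $P$, so 1.2.1 applies to
$$K=G\otimes_TB=B'\otimes^L_RB.$$
In degree zero it gives $C=C_1\oplus C_2$, where $C_1$ and $C_2$ are the images of $H^0_{\mathfrak a}(K)$ and $H^0_{\mathfrak b}(K)$.

These images are $B$-submodules. Multiplication by an element of $B'$ induces an endomorphism of $K$ in $D(B)$, and the maps $R\Gamma_{\mathfrak a}K\to K$ and $R\Gamma_{\mathfrak b}K\to K$ are natural. The images are therefore stable under $B'$ as well, so they are ideals. We obtain a decomposition of rings
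$$C=C_1\times C_2,$$
in which a power of $\mathfrak a$ kills $C_1$ and a power of $\mathfrak b$ kills $C_2$.

Next consider the closed fibre. Let $\kappa'$ and $\kappa$ be the residue fields of $B'$ and $B$. By 1.1.1(1), the surjection
$$C/\mathfrak mC\longrightarrow\kappa'\otimes_k\kappa$$
has a kernel generated by nilpotent elements. Since $k$ is separably closed, $\operatorname{Spec}(\kappa'\otimes_k\kappa)$ is connected. One of the two factors of $C/\mathfrak mC$ must then vanish. After exchanging $\mathfrak a$ and $\mathfrak b$ if necessary, we have
$$\mathfrak mC_2=C_2.$$

Finally, suppose that some prime $\mathfrak q\supset PT$ does not contain $\mathfrak a$. The domain $D=T/\mathfrak q$ is an algebra over both $R/P$ and $T$. By 1.1.1(3), there are nonzero $D$-linear maps
$$B'\otimes_{R/P}D\to D,\qquad B\otimes_TD\to D.$$
As $D$ is a domain, their tensor product over $D$ is a nonzero $D$-linear map
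$$\lambda:C\otimes_TD\longrightarrow D.$$

This map vanishes on $C_1\otimes_TD$, because that module is killed by a nonzero element of $D$. Its image on $C_2\otimes_TD$ is an ideal $J$ of the Noetherian local ring $D$ satisfying $\mathfrak mJ=J$. By Nakayama's lemma, $J=0$. So $\lambda=0$, a contradiction. Hence $V(PT)\subset V(\mathfrak a)$. ∎

**3.1.1. Remark.** The hypothesis on the residue field is needed. Let $P$ be the kernel of
$$\mathbf R[[x_1,\dots,x_4]]\to\mathbf C[[s,t]],\qquad (x_1,\dots,x_4)\mapsto(s,is,t,it).$$
It has height two. Over $\mathbf C$, it defines two planes meeting in codimension four.

**3.2.** The following symmetric form is more convenient in applications.

**3.2.1. Theorem.** *Let $R$ be as in 0.3.3, let $S$ be a domain which is a finite $R$-algebra, and let $R\to T$ be a local homomorphism to a complete domain. Put*
$$\delta=\dim S+\dim T-\dim R.$$
*Then $\operatorname{Spec}(S\otimes_RT)$ cannot be disconnected by removing a closed subset of dimension at most $\delta-2$.*

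*Proof.* We may replace $T$ by its normalization, since the resulting map on spectra is finite and surjective. The ring $S$ is complete local, and its residue field is purely inseparable over that of $R$. It follows that $E=S\otimes_RT$, which is finite over $T$, is also complete local.

Write $S=R[x_1,\dots,x_r]/P_0$. Let $R'$ and $T'$ be the completions of $R[x_1,\dots,x_r]$ and $T[x_1,\dots,x_r]$ at the maximal ideals defined by the quotients $S$ and $E$. Then:

- $R'$ is regular of dimension $\dim R+r$, with separably closed residue field;
- $T'$ has dimension $\dim T+r$, and is a normal domain because $T$ is normal and excellent;
- $P=P_0R'$ is a prime of height $h=\dim R+r-\dim S$, and $T'/PT'=E$.

We have $\dim T'-h=\delta$. A closed set of dimension at most $\delta-2$ therefore has codimension at least $h+2$ in $\operatorname{Spec}T'$. Apply 0.3.3. ∎

**3.3.** As a first consequence, we obtain the local form of a simple connectedness theorem of Fulton and Hansen, by their argument.

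**3.3.1. Corollary.** *Let $T$ be a complete domain with separably closed residue field and embedding dimension $N$. If $2\dim T\ge N+2$, then every finite étale cover of the punctured spectrum $U$ of $T$ is trivial.*

*Proof.* By Cohen's theorem, $T$ is a quotient of a complete regular local ring $R$ of dimension $N$. In mixed characteristic, this ring is ramified when $p\in\mathfrak m^2$.

Let $U'$ be an irreducible component, with its reduced structure, of a nonempty finite étale cover of $U$. By Zariski's main theorem, $U'$ is the punctured spectrum of a finite extension domain $S$ of $T$. Theorem 3.2.1 shows that the punctured spectrum of $S\otimes_RS$ is connected. This scheme is $U'\times_UU'$.

Since $U'\to U$ is finite and unramified, its diagonal is an open and closed immersion, hence an isomorphism. So $U'\to U$ is a finite surjective monomorphism onto a reduced scheme, and is therefore an isomorphism. Every nonempty finite étale cover of $U$ thus has a section. ∎

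## 4. Application to finite covers of regular schemes.

**4.1.** Let $Y$ be an integral excellent regular scheme. Let $W$ be its normalization in a finite normal extension of its function field, with automorphism group $G$. Inseparable extensions are allowed.

The *inertia group* $I_w$ of a point $w\in W$ consists of the elements of $G$ that fix $w$ and act trivially on its residue field. If $u$ specializes to $w$, which we write $u\rightsquigarrow w$, then $I_u\subset I_w$. We use the standard fact that $G$ acts transitively on the geometric fibres of $W\to Y$ [Bo, V, §2].

**4.1.1. Theorem.** *Let $v\rightsquigarrow w$ be points of $W$. Then $I_w$ is generated by the groups $I_u$, where $v\rightsquigarrow u\rightsquigarrow w$ and $\operatorname{codim}u\le\operatorname{codim}v+1$.*

*Proof.* We first pass to the complete case. Let $R$ be the completion of the strict henselization of $Y$ at the image of $w$. The scheme $W\times_Y\operatorname{Spec}R$ is a disjoint union of local schemes, indexed by the geometric points of the closed fibre. Choose one of them, $\operatorname{Spec}S$, lying over $w$.

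By excellence, $S$ is a normal domain. It is finite over $R$, has the same dimension, and is flat over $\mathcal O_{W,w}$. The stabilizer of this component is $I_w$, which acts transitively on the geometric fibres of $\operatorname{Spec}S\to\operatorname{Spec}R$.

Choose a prime $\mathfrak p$ of $S$ minimal over the ideal of $v$. By flatness it lies over $v$, and $\operatorname{ht}\mathfrak p=\operatorname{codim}v$. Put $T=S/\mathfrak p$. For a prime $\mathfrak q\supset\mathfrak p$, set
$$I_{\mathfrak q}=\{\sigma\in I_w:\ \sigma a\equiv a \bmod \mathfrak q\ \text{ for all }a\in S\}.$$
If $u\in W$ is the image of $\mathfrak q$, then $I_{\mathfrak q}\subset I_u$ and
$$\operatorname{codim}u\le\operatorname{ht}\mathfrak q=\operatorname{codim}v+\operatorname{ht}(\mathfrak q/\mathfrak p).$$
Let $H$ be the subgroup generated by the $I_{\mathfrak q}$ with $\operatorname{ht}(\mathfrak q/\mathfrak p)\le1$. It suffices to show that $H=I_w$. This is clear if $\dim T\le1$, since the maximal ideal is then one of these primes. Assume that $\dim T\geq2$.

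For $\sigma\in I_w$, let $\Gamma_\sigma\subset\operatorname{Spec}(S\otimes_RT)$ be the graph of the map $S\xrightarrow{\sigma}S\to T$. Each graph is isomorphic to $\operatorname{Spec}T$. By transitivity, the graphs cover $\operatorname{Spec}(S\otimes_RT)$. Moreover, $\Gamma_\sigma$ and $\Gamma_\tau$ meet over $\mathfrak q$ exactly when $\sigma\tau^{-1}\in I_{\mathfrak q}$.

Put
$$X_1=\bigcup_{\sigma\in H}\Gamma_\sigma,\qquad X_2=\bigcup_{\tau\notin H}\Gamma_\tau.$$
By the definition of $H$, we have $\dim(X_1\cap X_2)\le\dim T-2$. If $H\neq I_w$, both sets have dimension $\dim T$, so removing their intersection disconnects $\operatorname{Spec}(S\otimes_RT)$. This contradicts 3.2.1, in which $\delta=\dim T$. ∎

**4.1.2. Remark.** Regularity of $Y$ is essential. In characteristic different from two, let $\{\pm1\}$ act on the plane by scalars. The origin has nontrivial inertia, while all other points have trivial inertia.

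**4.2. Proof of Theorem 0.5.1.** Choose $W$ as in 4.1 with a finite surjection $W\to X$ over $Y$. Let $H\subset G$ be the subgroup fixing the function field of $X$. For $w\in W$, let $O_w\subset G/H$ be the $I_w$-orbit of the trivial coset.

The number of sheets at the image $x$ of $w$ is, by definition,
$$e(x)=|O_w|=[I_w:I_w\cap H].$$
It is independent of the choices, being the separable degree of the corresponding extension of strict henselizations. Since $X$ is normal, $W\to X$ preserves the codimensions of points.

It is therefore enough to prove the following by induction on $j$.

*If $|O_w|>j$, there is a point $u\rightsquigarrow w$ of codimension at most $j$ with $|O_u|>j$.*

For $j=0$, take the generic point. Let $j\ge1$. By induction there is $v\rightsquigarrow w$ of codimension at most $j-1$ with $|O_v|\ge j$. If $|O_v|>j$, we are done.

Otherwise $O_v$ is a proper nonempty subset of the orbit $O_w$, so it is not stable under $I_w$. By 4.1.1, it fails to be stable under $I_u$ for some $u$ of codimension at most $j$ with $v\rightsquigarrow u\rightsquigarrow w$. The set $O_u$ contains $O_v$ and is stable under $I_u$. Hence it is strictly larger, and $|O_u|>j$. ∎

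**4.2.1. Remark.** The bound is attained by the universal root of a monic polynomial of degree $j+1$. All $j+1$ sheets come together precisely over the polynomials $(t-a)^{j+1}$, a locus of codimension $j$.

## 5. Appendix: solidity.

**5.1.** Following Hochster, a module $M$ over a domain $T$ is *solid* if $\operatorname{Hom}_T(M,T)\neq0$. The two facts below are from [H2, §2]. We include proofs because they carry the last step of 3.1. The module $M$ need not be finitely generated.

**5.1.1. Lemma.** *Let $(T,\mathfrak m)$ be a complete domain of dimension $d$. If $H^d_{\mathfrak m}(M)\ne0$, then $M$ is solid.*

*Proof.* Write $T$ as a finite extension of a complete regular local ring $A$. Let $E$ be the injective hull of the residue field of $A$. Then $H^d_{\mathfrak m}(M)=M\otimes_AE$, and the Matlis dual of this module is
$$\operatorname{Hom}_A(M,A)=\operatorname{Hom}_T(M,\operatorname{Hom}_A(T,A)).$$
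The dual is nonzero. The $T$-module $\operatorname{Hom}_A(T,A)$ is finite and torsion-free of rank one, so it embeds in $T$. ∎

**5.1.2. Lemma.** *Let $M$ be a solid module over a complete domain $T$, and let $T\to D$ be a homomorphism to a domain. Then $M\otimes_TD$ is solid over $D$.*

*Proof.* This is immediate if $T\to D$ is injective. Using a saturated chain of primes from zero to the kernel, we reduce to $D=T/\mathfrak p$ with $\operatorname{ht}\mathfrak p=1$.

Let $T'$ be the normalization of $T$, which is finite over $T$. Choose a prime $\mathfrak p'$ over $\mathfrak p$; it has height one. Take a nonzero $T'$-linear map $\varphi:M\otimes_TT'\to T'$, and let $a$ be the order of its image along $\mathfrak p'$.

By approximation in the Krull domain $T'$ [Bo, VII, §1], there is a fraction $u$ of order $-a$ along $\mathfrak p'$ and of nonnegative order along every other height one prime. Then $u\varphi$ takes values in $T'$, but not all of them lie in $\mathfrak p'$. Since $M$ generates $M\otimes_TT'$, we obtain a nonzero $T$-linear map $M\to T'/\mathfrak p'$.

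The target is finite and torsion-free over $T/\mathfrak p$, so it embeds in a finite free $T/\mathfrak p$-module. Some coordinate of the composite is nonzero. ∎
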